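# A min–max proof of the effective Hamiltonian theorem for the Iwatsuka model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miranda proved that the eigenvalues of a perturbed Iwatsuka Hamiltonian near the top of a spectral band are counted by a one-dimensional effective Hamiltonian. We give a short proof that needs no asymptotic perturbation theory. A single test vector shows that the squared energy-norm distance between a band eigenfunction and the corresponding Hermite function is at most a constant times the difference of their eigenvalues. The theorem then follows from the Birman–Schwinger principle. We obtain it under weaker hypotheses and with an explicit remainder.

## 1. Introduction

### 1.1. The theorem

Let $B$ be a measurable function on $\mathbb R$ with $0<B_-\le B\le B_+<\infty$ almost everywhere. Let $0\le V\in L^\infty(\mathbb R^2)$ tend to zero at infinity. Put
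$$
b(x)=\int_0^xB(t)\,dt,\qquad H_0=-\partial_x^2+(-i\partial_y-b(x))^2,\qquad H=H_0+V .
$$
The unitary Fourier transform $\mathcal F$ in $y$ gives
$$
\mathcal FH_0\mathcal F^*=\int_{\mathbb R}^{\oplus}h(k)\,dk,\qquad h(k)=-\frac{d^2}{dx^2}+(b(x)-k)^2 .
$$
Let $E_1(k)<E_2(k)<\cdots$ be the eigenvalues of $h(k)$, and put $\mathcal E_l^-=\inf_k E_l(k)$ and $\mathcal E_l^+=\sup_k E_l(k)$. Fix $j$ such that the $j$-th band is followed by a gap, and write
$$
\Lambda=\mathcal E_j^+,\qquad \gamma=\mathcal E_{j+1}^--\mathcal E_j^+>0,\qquad M=2+2\Lambda/\gamma .
$$
We study the counting function
$$
\mathcal N_j(\lambda)=\operatorname{Tr}\mathbf 1_{(\Lambda+\lambda,\,\Lambda+\gamma)}(H),\qquad 0<\lambda<\gamma .
$$

Let $\varphi_1,\varphi_2,\dots$ be the real normalized Hermite functions, so that $-\varphi_l''+x^2\varphi_l=(2l-1)\varphi_l$. Put
$$
x_k=b^{-1}(k),\qquad \psi_l(x;k)=B_+^{1/4}\varphi_l\big(B_+^{1/2}(x-x_k)\big).
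$$
Following [M], define an operator in $L^2(\mathbb R_k)$ by the weak integral
$$
\mathcal V_j=\frac{B_+}{2\pi}\int_{\mathbb R^2}V(x,\xi)\,|\Psi_{x,\xi}\rangle\langle\Psi_{x,\xi}|\,dx\,d\xi,\qquad
\Psi_{x,\xi}(k)=B_+^{-1/2}e^{-ik\xi}\psi_j(x;k).
$$
Regarding $E_j$ as a multiplication operator, put
$$
\mathcal N^{\rm eff}(\lambda;t)=\operatorname{Tr}\mathbf 1_{(\Lambda+\lambda,\infty)}(E_j+t\,\mathcal V_j).
$$
For a compact self-adjoint operator $T$ and $s>0$, let $n(s;T)$ be the number of eigenvalues of $T$ greater than $s$, with multiplicity. The operator $K=V^{1/2}H_0^{-1}V^{1/2}$ is compact by fact (B) below.

**Theorem.** *Assume that $B(x)\to B_+$ as $x\to+\infty$, or more generally that $\Lambda=(2j-1)B_+$. Then, for all $\delta\in(0,1)$ and $0<\lambda\le\gamma/2$,*
$$
\mathcal N^{\rm eff}(\lambda;1-\delta)-2R_\delta\ \le\ \mathcal N_j(\lambda)\ \le\ \mathcal N^{\rm eff}(\lambda;1+\delta)+R_\delta ,
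\tag{1}
$$
*where $R_\delta=n\big(\delta^2/(40M);K\big)$ is finite and independent of $\lambda$.*

### 1.2. Previous work

The main theorem of Miranda's paper [M, Theorem 2.1] is (1) with unspecified remainders $O_\delta(1)$ as $\lambda\downarrow0$. It assumes both $\lim_{x\to+\infty}B(x)=B_+$ and $\limsup_{x\to-\infty}B(x)<B_+$. It is therefore contained in the theorem above.

The proof in [M] is the only one I know. It follows the method of Bruneau, Miranda and Raikov [BMR1, BMR2], who treated edge potentials and the half-plane. Its central estimate is
$$
\|\pi_j(k)-\pi_{j,\infty}(k)\|=o\big((\Lambda-E_j(k))^{1/2}\big),\qquad k\to+\infty,
\tag{2}
$$
where $\pi_j(k)$ is the $j$-th eigenprojection of $h(k)$ and $\pi_{j,\infty}(k)$ is the projection onto $\psi_j(\cdot\,;k)$. Proving and applying (2) takes four steps:

1. Norm resolvent convergence of the translated fibers to a harmonic oscillator, using the Everitt–Giertz domain estimates [M, Lemma 3.3].
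2. A perturbative estimate of the difference of the projections [M, Lemma 3.4(1)].
3. An asymptotic formula for $\Lambda-E_j(k)$ with relative error $o(1)$ [M, Lemma 3.4(2)]. For this step and the previous one, [M] refers to the computations in [BMR2, §3.1].
4. A cutoff in $k$. This requires $E_j$ to stay away from $\Lambda$ on every left half-line, which is proved by comparison with a monotone field, using monotonicity and analyticity of its band functions [M, Lemma 3.1, Proposition 3.5].

The half-plane version of (2) is used again in [BM]. Miranda and Popoff [MP] obtain finer band and eigenfunction asymptotics by constructing quasimodes. They assume that $B$ is smooth and increasing and impose conditions on its derivatives, so their results do not cover the generality of [M].

### 1.3. What is new

We replace all four steps by one inequality, Lemma 1, which holds at each fixed $k$ and is proved by linear algebra.

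Lemma 1 gives $O$ where (2) gives $o$, but it holds uniformly in $k$ and in the energy norm. This is enough. The resulting error in the resolvent is controlled by a multiple of $H_0^{-1}$, so its contribution to the Birman–Schwinger operator is controlled by a multiple of the fixed compact operator $K$. Such an error need not be small.

The argument also removes the hypothesis at $-\infty$ and gives the explicit remainder in (1). We do not revisit the applications to particular potentials made in [M].

The comparison oscillator and the Birman–Schwinger reduction are taken from [M, BMR1, BMR2]. The test vector in Lemma 1 is the one from the classical subspace-intersection proof of Weyl's monotonicity theorem. The lemma is a quantitative form of the known fact that equality in that theorem forces a common eigenvector; see [HJ, §4.3].

### 1.4. Standard facts

We use three standard facts, which are also used in [M]. They are proved in the appendix for completeness. Inner products are linear in the second argument.

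**(A)** (Iwatsuka [I].) If $B(x)\to B_+$ as $x\to+\infty$, then $\Lambda=(2j-1)B_+$.

**(B)** The operator $V^{1/2}H_0^{-1/2}$ is compact.

**(C)** (Birman–Schwinger principle in a gap; see, for example, [P].) Let $A$ be self-adjoint with no spectrum in $(\alpha,\beta)$, where $\beta\le\infty$. Let $G$ be a bounded operator, possibly into another Hilbert space, such that $G(z-A)^{-1}$ is compact for $z\in(\alpha,\beta)$. Put $T(z)=G(z-A)^{-1}G^*$. Then $n(1;T(z))$ is nonincreasing on $(\alpha,\beta)$, and
$$
\operatorname{Tr}\mathbf 1_{(z,\beta)}(A+G^*G)=n(1;T(z))-\lim_{z'\uparrow\beta}n(1;T(z')).
$$

We also use Weyl's inequality for compact self-adjoint operators: if $T\le T_1+T_2$, $s_1,s_2>0$ and $s\ge s_1+s_2$, then
$$
n(s;T)\le n(s_1;T_1)+n(s_2;T_2).
\tag{3}
$$

By (A), we may assume in Sections 2 and 3 that $\Lambda=(2j-1)B_+$.

## 2. The estimate in one fiber

Fix $k\in\mathbb R$ and omit it from the notation where possible. Consider the quadratic forms
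$$
q[f]=\int\big(|f'|^2+(b(x)-k)^2|f|^2\big)dx,\qquad
q_\infty[f]=\int\big(|f'|^2+B_+^2(x-x_k)^2|f|^2\big)dx .
$$
The first is the form of $h$. Let $(u_l)$ be an orthonormal basis with $hu_l=E_lu_l$. The second is the form of a harmonic oscillator with eigenfunctions $\psi_l$ and eigenvalues $(2l-1)B_+$.

Since $b(x)-k=\int_{x_k}^xB$, we have
$$
B_-|x-x_k|\le|b(x)-k|\le B_+|x-x_k| .
$$
Thus both forms have domain $Q=\{f\in H^1(\mathbb R):xf\in L^2\}$, and $B_-\|f\|^2\le q[f]\le q_\infty[f]$. The min–max principle gives $E_l\le(2l-1)B_+$. Taking $l=j+1$ shows that $\gamma\le2B_+$. Therefore
$$
E_l\le(2l-1)B_+\le\Lambda-\gamma\quad(l<j),\qquad E_l\ge\Lambda+\gamma\quad(l>j).
\tag{4}
$$
Put $\varepsilon=\Lambda-E_j\ge0$.

**Lemma 1.** *There are unit vectors $u\in\mathbb Cu_j$ and $\psi\in\mathbb C\psi_j$ such that $q[u-\psi]\le 2M\varepsilon$.*

*Proof.* By counting dimensions, choose a unit vector
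$$
w\in\operatorname{span}(\psi_1,\dots,\psi_j),\qquad w\perp u_1,\dots,u_{j-1}.
$$
Choose the phases of $u$ and $\psi$ so that $a=\langle u,w\rangle$ and $c=\langle\psi,w\rangle$ lie in $[0,1]$. Expanding $w$ in each of the two eigenbases and using (4), we get
$$
E_j+\gamma(1-a^2)\ \le\ q[w]\ \le\ q_\infty[w]\ \le\ \Lambda-\gamma(1-c^2).
$$
Hence $q[w]-E_j\le\varepsilon$, and
$$
\|w-u\|^2+\|w-\psi\|^2=2(1-a)+2(1-c)\le2(1-a^2)+2(1-c^2)\le 2\varepsilon/\gamma .
$$
Since $hu=E_ju$,
$$
q[w-u]=q[w]-E_j+E_j\|w-u\|^2\le\varepsilon+\Lambda\|w-u\|^2 .
$$
Since $w-\psi\in\operatorname{span}(\psi_1,\dots,\psi_j)$,
$$
q[w-\psi]\le q_\infty[w-\psi]\le\Lambda\|w-\psi\|^2 .
$$
Thus $q[u-\psi]\le2q[w-u]+2q[w-\psi]\le2\varepsilon+4\Lambda\varepsilon/\gamma\le2M\varepsilon$. ∎

The factor $\varepsilon$ in Lemma 1 cancels the small denominator in the resolvent.

**Lemma 2.** *For $\Lambda<z\le\Lambda+\gamma/2$, $0<\eta\le1$ and $f\in L^2(\mathbb R)$,*
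$$
\left|\langle f,(z-h)^{-1}f\rangle-\frac{|\langle\psi_j,f\rangle|^2}{z-E_j}\right|
\le\eta\,\frac{|\langle\psi_j,f\rangle|^2}{z-E_j}+\frac{5M}{\eta}\langle f,h^{-1}f\rangle .
\tag{5}
$$

*Proof.* For $E>0$ we have $E\le|z-E|+z$, and so
$$
|z-E|\ge\gamma/2\quad\Longrightarrow\quad\frac1{|z-E|}\le\frac{1+2z/\gamma}{E}\le\frac ME .
\tag{6}
$$
By (4), this applies to every $E_l$ with $l\ne j$. Expanding $f$ in the basis $(u_l)$ gives
$$
\left|\langle f,(z-h)^{-1}f\rangle-\frac{|\langle u_j,f\rangle|^2}{z-E_j}\right|\le M\langle f,h^{-1}f\rangle .
\tag{7}
$$
With $u,\psi$ from Lemma 1, put $p=\langle\psi,f\rangle$ and $r=\langle u-\psi,f\rangle$. By Cauchy–Schwarz and $\varepsilon\le z-E_j$,
$$
|r|^2\le q[u-\psi]\,\langle f,h^{-1}f\rangle\le2M(z-E_j)\langle f,h^{-1}f\rangle .
$$
Consequently
$$
\begin{aligned}
\big||\langle u_j,f\rangle|^2-|\langle\psi_j,f\rangle|^2\big|
&\le2|p||r|+|r|^2\le\eta|p|^2+\frac2\eta|r|^2\\
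&\le\eta|\langle\psi_j,f\rangle|^2+\frac{4M}\eta(z-E_j)\langle f,h^{-1}f\rangle .
\end{aligned}
$$
Divide by $z-E_j>0$ and combine with (7). ∎

The constants in (5) do not depend on $k$. The choices made in Lemma 1 do not appear in (5), so they need not be measurable in $k$.

## 3. Proof of the theorem

Define an isometry $U:L^2(\mathbb R)\to L^2(\mathbb R^2)$ by
$$
(\mathcal FUg)(x,k)=\psi_j(x;k)g(k).
$$
Then $(Ug)(x,\xi)=(B_+/2\pi)^{1/2}\langle\Psi_{x,\xi},g\rangle$, so $\mathcal V_j=U^*VU$. Since $q[\psi_j]\le q_\infty[\psi_j]=\Lambda$ for every $k$, the operator $H_0^{1/2}U$ is bounded. Hence $V^{1/2}U$ is compact by (B).

Consider the two Birman–Schwinger operators
$$
X(z)=V^{1/2}(z-H_0)^{-1}V^{1/2},\qquad Y(z)=V^{1/2}U(z-E_j)^{-1}U^*V^{1/2},
$$
and write $X,Y$ for their values at $z=\Lambda+\lambda$. Apply (C) first with $A=H_0$ and $G=V^{1/2}$ on $(\Lambda,\Lambda+\gamma)$. Then apply it with $A=E_j$ and $G=(tV)^{1/2}U$ on $(\Lambda,\infty)$, where $t>0$. Since $\|Y(z)\|\to0$ as $z\to\infty$, we obtain
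$$
\mathcal N_j(\lambda)=n(1;X)-m,\qquad\mathcal N^{\rm eff}(\lambda;t)=n(1;tY),
\tag{8}
$$
where $0\le m\le n(1;X(\Lambda+\gamma/2))$. At $z=\Lambda+\gamma/2$, estimate (6) applies to the whole spectrum of $H_0$. Thus $X(\Lambda+\gamma/2)\le MK$, and
$$
0\le m\le n(1/M;K)\le R_\delta .
\tag{9}
$$

For $\phi\in L^2(\mathbb R^2)$, apply Lemma 2 with $z=\Lambda+\lambda$, $\eta=\delta/2$ and $f=(\mathcal FV^{1/2}\phi)(\cdot,k)$. Here $\langle\psi_j,f\rangle=(U^*V^{1/2}\phi)(k)$, so integration in $k$ gives
$$
X\le\Big(1+\frac\delta2\Big)Y+\frac{10M}\delta K,\qquad
\Big(1-\frac\delta2\Big)Y\le X+\frac{10M}\delta K .
\tag{10}
$$
Note that
$$
1\ge\frac{1+\delta/2}{1+\delta}+\frac\delta4,\qquad
\frac{1-\delta/2}{1-\delta}\ge1+\frac\delta4,\qquad
n\Big(\frac\delta4;\frac{10M}\delta K\Big)=R_\delta .
$$
Applying (3) to the two inequalities in (10) therefore yields
$$
n(1;X)\le n\big(1;(1+\delta)Y\big)+R_\delta,\qquad
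n\big(1;(1-\delta)Y\big)\le n(1;X)+R_\delta .
$$
Together with (8) and (9), this proves (1). ∎

## Appendix. Proofs of the standard facts

**Proof of (A).** The inequality $\Lambda\le(2j-1)B_+$ follows from $q\le q_\infty$.

For the converse, take $k_n\to+\infty$. Translation by $x_{k_n}$ turns $h(k_n)$ into $-d^2/dt^2+W_n$, where
$$
W_n(t)=\Big(\int_{x_{k_n}}^{x_{k_n}+t}B\Big)^2\ge B_-^2t^2,\qquad W_n(t)\to B_+^2t^2\quad\text{for every }t.
$$
Its first $j$ orthonormal eigenfunctions $v_{1,n},\dots,v_{j,n}$ have eigenvalues at most $\Lambda$. They are therefore bounded in $Q$, which embeds compactly in $L^2$. Along a subsequence they converge weakly in $Q$, strongly in $L^2$ and almost everywhere to an orthonormal family $v_1,\dots,v_j$.

For $f=\sum c_lv_l$ and $f_n=\sum c_lv_{l,n}$, weak lower semicontinuity and Fatou's lemma give
$$
\int\big(|f'|^2+B_+^2t^2|f|^2\big)dt\le\liminf_n\int\big(|f_n'|^2+W_n|f_n|^2\big)dt\le\Lambda\|f\|^2 .
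$$
By min–max, $(2j-1)B_+\le\Lambda$. ∎

**Proof of (B).** We have $H_0\ge B_-$ and
$$
\|H_0^{1/2}\phi\|^2=\|\partial_x\phi\|^2+\|(-i\partial_y-b)\phi\|^2 .
$$
Since $b$ is locally bounded, $H_0^{-1/2}$ maps $L^2(\mathbb R^2)$ boundedly into $H^1(D)$ for every disc $D$. By Rellich's theorem, $\mathbf 1_DV^{1/2}H_0^{-1/2}$ is compact. As $D$ increases to $\mathbb R^2$, these operators converge in norm to $V^{1/2}H_0^{-1/2}$, because $V$ tends to zero at infinity. ∎

**Proof of (C).** The perturbation $G^*G$ is relatively compact, so the spectrum of $A+G^*G$ in $(\alpha,\beta)$ is discrete. The operator $G$ maps $\ker(A+G^*G-z)$ bijectively onto $\ker(T(z)-1)$, with inverse $(z-A)^{-1}G^*$.

Let $\nu_1(z)\ge\nu_2(z)\ge\cdots$ be the positive eigenvalues of $T(z)$, completed by zeros if there are finitely many. They are continuous in $z$. For $\alpha<z<z'<\beta$,
$$
T(z)-T(z')=(z'-z)\,G(z-A)^{-1}(z'-A)^{-1}G^*,
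$$
and $(z-A)^{-1}(z'-A)^{-1}$ is positive and injective. Hence $\langle f,T(z)f\rangle>\langle f,T(z')f\rangle$ whenever $G^*f\ne0$, and in particular whenever the right side is positive. If $\nu_i(z')>0$, apply this on the unit sphere of the span of the first $i$ eigenvectors of $T(z')$. Min–max then gives $\nu_i(z)>\nu_i(z')$.

Each $\nu_i$ is thus nonincreasing and takes the value $1$ at most once. It follows that
$$
\operatorname{Tr}\mathbf 1_{(z,z']}(A+G^*G)=\#\{i:\nu_i(z)>1\ge\nu_i(z')\}=n(1;T(z))-n(1;T(z')).
$$
Let $z'\uparrow\beta$. ∎
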